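# A short proof of the quantum separation theorem by purity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouten and van Handel proved that a feedback law which depends only on the current quantum filter, and solves the Bellman equation, is optimal among all admissible feedback laws. Almost all of their proof goes into deriving the controlled filter. We replace that derivation by one inequality: a density matrix satisfies $\operatorname{Tr}\rho^2\le1$. Starting from first and second moments of the observations, this bound forces both the filtering equation and the size of its jumps. The proof treats diffusive and counting observations together, and needs neither a change of measure nor a martingale representation theorem. It also allows strategies that switch between the two kinds of observation.

## 1. Introduction

### Previous work

The separation theorem for controlled quantum flows is Theorem 5.7 of Bouten and van Handel [1]. We use the numbering of the arXiv version. In their model, the Hamiltonian, the coupling to the field and the measurement itself may all depend on past observations.

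The last step of their proof is the classical verification argument of Wonham [2] and Segall [3]. The difficulty is to obtain an Itô formula for the conditional state under an arbitrary strategy. In [1] this takes:

1. a quantum Bayes formula;
2. Holevo's modification of a quantum stochastic differential equation;
3. two Kallianpur–Striebel formulas, one requiring an auxiliary adaptive displacement of the field;
4. two linear filtering equations;
5. the conversion of quantum stochastic integrals into classical ones;
6. two normalizations, one requiring an analysis of the paths of the counting process.

Domain questions are deferred there to a separate paper.

The other standard route to the filter is the innovations method of Belavkin [4]; see also [5, 6]. It needs the martingale part of the filter to be a stochastic integral against the innovations. Classically, this is the representation theorem of Fujisaki, Kallianpur and Kunita [7].

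Later work includes a discrete-time theory [8], a further study of controlled flows [9], dynamic programming with the filtering equation as starting point [10], and a derivation of the filter as a limit of repeated measurements [11]. The recent review [12] refers to Belavkin and to [6] for rigorous derivations. We know of no proof of the full theorem simpler than that of [1].

### What is new

We prove the theorem directly from the Hudson–Parthasarathy equations, using none of items 1–6 and no representation theorem.

Purify the initial state. Split the martingale part of the conditional state $\hat\rho_t$ into an integral against the innovations and an orthogonal remainder $R_t$. A second-moment computation gives

$$
1\ \ge\ E\operatorname{Tr}\hat\rho_t^{\,2}\ =\ 1+(\text{a nonnegative term})+E\operatorname{Tr}R_t^2 .
$$

Hence $R=0$, which is the filtering equation. Moreover, $\hat\rho_t$ stays on the sphere $\operatorname{Tr}\theta^2=1$. A line meets a sphere at most twice, so this also determines the jumps.

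It is known that perfect measurement increases mean purity; see Nielsen [13], Maassen and Kümmerer [14], and, in continuous time, Barchielli and Paganoni [15]. Those works use purity to study a given evolution. The new step here is to use it to *derive* the evolution. Identifying the filter gain from a covariation is the usual step of the innovations method, and the final verification follows [1–3].

Our hypotheses are also weaker than those of [1]. For a $C^{1,2}$ value function, we need only that the detector is not switched off.

## 2. The theorem

### The model

This is the setting of [1, Definition 3.1 and §5]. The system is $\mathbb C^n$, with initial density matrix $\rho_0$. The field is the boson Fock space over $L^2[0,T]$, with vacuum vector $\Phi$ and fundamental processes $A,A^*,\Lambda$. Let $\mathbb P$ be the product of $\rho_0$ and the vacuum state.

A *strategy* is a tuple $\mu=(\Xi,\Upsilon,S,L,H)$ of uniformly bounded, strongly measurable, adapted operator processes with the following properties.

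* The output noises
$$
Z_t=\int_0^t(\Xi\,d\Lambda+\Upsilon\,dA^*+\Upsilon^*dA) \tag{1}
$$
are self-adjoint operators on the field and generate commutative von Neumann algebras $\mathcal Z_t=\mathrm{vN}(Z_s:s\le t)$. As usual, the integral is defined on the span of the exponential vectors and then closed.
* $\Xi_t,\Upsilon_t\in\mathcal Z_t$ and $S_t,L_t,H_t\in M_n\otimes\mathcal Z_t$. The operators $\Xi_t,H_t$ are self-adjoint, and $S_t$ is unitary.

The controlled flow is $j_t(X)=U_t^*XU_t$, where $U$ is the unitary solution of

$$
dU=\big(L\,dA^*-L^*S\,dA+(S-I)\,d\Lambda+K\,dt\big)U,\qquad U_0=I,\qquad K=-iH-\tfrac12L^*L. \tag{2}
$$

The flow has the nondemolition property, which we check in §3.1:

$$
j_t(X)=j_s(X)\qquad(X\in\mathcal Z_s,\ s\le t). \tag{3}
$$

By the spectral theorem, $(\mathcal Z_T,\mathbb P\circ j_T)$ is a classical probability space $(\Omega,P)$. Write $E$ for its expectation and $\mathcal F_t$ for the completed $\sigma$-field corresponding to $\mathcal Z_t$. These objects depend on $\mu$.

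The operator $Z_t$ becomes the observation $Y_t$. Elements of $M_n\otimes\mathcal Z_t$ become bounded $\mathcal F_t$-measurable random matrices, which we denote by the same letters. By (3) and the Radon–Nikodym theorem, there is an a.s. unique $\mathcal F_t$-measurable density matrix $\rho_t$ such that

$$
\mathbb P(j_t(X))=E\operatorname{Tr}(X\rho_t)\qquad(X\in M_n\otimes\mathcal Z_t). \tag{4}
$$

This *conditional state* is the matrix $\rho_t^\mu$ of [1], introduced there by $\pi_t(X)=\operatorname{Tr}(X\rho_t)$. We shall prove that it solves the filtering equation.

Fix sets $\mathscr B_t$ of allowed control values. A strategy is *admissible* if it has càdlàg paths and $\mu_t\in\mathscr B_t$ a.s. for each $t$. It is *separated* if, in addition, $\mu_t=u_t(\rho_t)$ for measurable maps $u_t:\mathcal S\to\mathscr B_t$. Here $\mathcal S$ is the set of density matrices.

Let $C(t,u)\ge0$ be a measurable matrix-valued running cost, and let $C_T$ be a Hermitian terminal cost. By (4), the expected cost is

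$$
\begin{aligned}
J(\mu)&=\int_0^T\mathbb P\big(j_t(C(t,\mu_t))\big)\,dt+\mathbb P\big(j_T(C_T)\big)\\
&=E\Big[\int_0^T\operatorname{Tr}\big(\rho_tC(t,\mu_t)\big)\,dt+\operatorname{Tr}(\rho_TC_T)\Big].
\end{aligned} \tag{5}
$$

### The generator

For a control value $u=(\Xi,\Upsilon,S,L,H)$ and a density matrix $\theta$, put $B=\Upsilon+\Xi L$ and

$$
\begin{gathered}
\mathcal D\theta=K\theta+\theta K^*+L\theta L^*,\qquad
\mathcal J\theta=\bar\Upsilon L\theta+B\theta L^*,\\
m=\operatorname{Tr}\mathcal J\theta,\qquad
v=\operatorname{Tr}(B\theta B^*),\qquad
g=\mathcal J\theta-m\theta,\qquad G=g/v,
\end{gathered} \tag{6}
$$

with $G=0$ when $v=0$. The matrices $\mathcal D\theta$ and $\mathcal J\theta$ are Hermitian, and $\operatorname{Tr}\mathcal D\theta=0$. Since $B\theta B^*=|\Upsilon|^2\theta+\Xi\,\mathcal J\theta$, we have

$$
\Xi g=B\theta B^*-v\theta. \tag{7}
$$

In particular, $\theta+\Xi G=B\theta B^*/v$ is a density matrix when $v>0$.

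In this notation, both nonlinear filters of [1, Propositions 4.2 and 4.3] read

$$
d\rho=\mathcal D\rho\,dt+G\,dN,\qquad N_t=Y_t-\int_0^tm\,ds. \tag{8}
$$

Coefficients in stochastic integrals are always evaluated at left limits of the control and the state. With primes denoting derivatives in $\theta$, the generator of (8) used in [1] is

$$
\mathscr L(u)V=V'[\mathcal D\theta]+vQ,\qquad
Q=\begin{cases}
\tfrac12V''[G,G],&\Xi=0,\\[3pt]
\Xi^{-2}\big(V(t,\theta+\Xi G)-V(t,\theta)-\Xi V'[G]\big),&\Xi\ne0.
\end{cases} \tag{9}
$$

### Statement

**Theorem.** *Let $\mathscr C$ be a class of admissible strategies and let $V:[0,T]\times\mathcal S\to\mathbb R$. Assume one of the following.*

* **(A)** *$V\in C^{1,2}$, and every strategy in $\mathscr C$ has $(\Xi_t,\Upsilon_t)\ne(0,0)$ almost everywhere for $dt\otimes P$.*
* **(B)** *$V\in C^1$, and every strategy in $\mathscr C$ has $\int_0^T|\Xi_t|^{-1}dt<\infty$ a.s.*

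*Suppose that $V(T,\theta)=\operatorname{Tr}(\theta C_T)$ and that*

$$
\partial_tV(t,\theta)+\mathscr L(u)V(t,\theta)+\operatorname{Tr}\big(\theta\,C(t,u)\big)\ge0
\qquad(t\in[0,T],\ \theta\in\mathcal S,\ u\in\mathscr B_t). \tag{10}
$$

*Suppose that $\mu^*\in\mathscr C$ is separated, with feedback maps $u_t$, and that equality holds in (10) for $u=u_t(\theta)$. Then*

$$
J(\mu^*)=V(0,\rho_0)=\min_{\mu\in\mathscr C}J(\mu).
$$

This contains [1, Theorem 5.7]. Its diffusive case, in which $\Xi=0$ and $\Upsilon$ has a bounded inverse, falls under (A). Its pure jump case, in which $\Xi$ has a bounded inverse, falls under (B). The integrability in (B) is no extra restriction, since the equations of [1] already involve $\int\Xi_t^{-2}dt$.

### Classical tools

Besides elementary martingale theory, we use two textbook results [16].

*Kunita–Watanabe decomposition.* If $M,N$ are square-integrable martingales, then $M=\int F\,dN+R$, where $F$ is predictable, $E\int F^2d\langle N\rangle<\infty$, and $R$ is a square-integrable martingale with $\langle R,N\rangle=0$. This is an orthogonal projection in $L^2$.

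*Itô's formula.* For an $\mathcal S$-valued semimartingale $\rho$ and $V\in C^{1,2}$,

$$
dV(t,\rho_t)=\partial_tV\,dt+V'[d\rho]+\tfrac12V''[d\rho^c,d\rho^c]+\big(\Delta V-V'[\Delta\rho]\big).
$$

Here $\rho^c$ is the continuous martingale part. If $\rho$ has finite variation, the formula holds for $V\in C^1$, without the $V''$ term.

Derivatives are understood to be jointly continuous up to the boundary of $\mathcal S$. No extension of $V$ beyond $\mathcal S$ is needed, as one sees by approximating $V$ by $V(t,(1-\varepsilon)\theta+\varepsilon I/n)$.

## 3. Proof

Fix any $\mu\in\mathscr C$.

We first purify the initial state. Choose a unit vector $x_0\in\mathbb C^n\otimes\mathbb C^n$ whose projection $p$ has partial trace $\rho_0$. Let all coefficients act trivially on the second factor, and put $\psi_t=U_t(x_0\otimes\Phi)$. This does not change $P$. The conditional state $\hat\rho_t$ of the enlarged system is defined by

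$$
\langle\psi_t|X\psi_t\rangle=E\operatorname{Tr}(X\hat\rho_t)\qquad(X\in M_{n^2}\otimes\mathcal Z_t). \tag{11}
$$

Write $\hat g,\hat G$ for the quantities in (6) evaluated at $\hat\rho$. The partial traces of $\hat\rho,\mathcal D\hat\rho,\hat G$ are $\rho,\mathcal D\rho,G$. The scalars $m$ and $v$ are the same for $\hat\rho$ and $\rho$.

### 3.1. First and second moments

This is the only part of the proof that takes place in Fock space.

Identify Fock space with the $L^2$ space of a Brownian motion $W$. This $W$ is only a coordinate and need not be the observation. For an exponential vector $x\otimes e(f)$, put $e_t=x\otimes e(f1_{[0,t]})$, so that $de=fe\,dW$. In this picture the definition of quantum stochastic integrals [17, 18] says that (1) and (2) mean

$$
\begin{aligned}
d(Ze)&=f\Upsilon^*e\,dt+(fZ+f\Xi+\Upsilon)e\,dW,\\
d(Ue)&=(K-fL^*S)Ue\,dt+(L+fS)Ue\,dW.
\end{aligned} \tag{12}
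$$

Let $d\phi=a\,dt+b\,dW$ and $d\phi'=a'dt+b'dW$ have adapted, square-integrable coefficients. If a bounded operator $X$ acts only on the system and the field up to time $s$, it passes through integrals over $[s,t]$. So Itô's isometry gives

$$
\frac d{dt}\langle\phi|X\phi'\rangle=\langle a|X\phi'\rangle+\langle\phi|Xa'\rangle+\langle b|Xb'\rangle\qquad\text{for a.e. }t\ge s. \tag{13}
$$

To check (3), take $\phi=Ue$, $\phi'=Ue'$ and $X\in\mathcal Z_s$. This $X$ commutes with all the coefficients. Since $K+K^*+L^*L=0$ and $S^*S=I$, the right side of (13) reduces to $\bar ff'\langle\phi|X\phi'\rangle$. Hence
$$\langle e_T|j_t(X)e'_T\rangle=\langle\phi_t|X\phi'_t\rangle\exp\int_t^T\bar ff'$$
is constant for $t\ge s$, which proves (3).

**Lemma 1.** *The processes $M_t=\hat\rho_t-p-\int_0^t\mathcal D\hat\rho\,ds$ and $N_t=Y_t-\int_0^tm\,ds$ are square-integrable martingales of mean zero, with*

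$$
d\langle N\rangle=v\,dt,\qquad d\langle M,N\rangle=\hat g\,dt.
$$

*Proof.* We first extend the first line of (12) to more general vectors, as in [18]. Let $d\phi=a\,dt+b\,dW$, where $a_t,b_t\in\operatorname{Dom}Z_t$ and $Za,Zb$ are also square-integrable. We claim that $\phi_t\in\operatorname{Dom}Z_t$ and

$$
d(Z\phi)=(Za+\Upsilon^*b)\,dt+(Zb+\Xi b+\Upsilon\phi)\,dW. \tag{14}
$$

Let $\tilde\phi_t$ be the integral of the right side. By (12) and (13), both $\langle Z_te_t|\phi_t\rangle$ and $\langle e_t|\tilde\phi_t\rangle$ start at $0$ and have derivative

$$
\big\langle e\,\big|\,Za+\Upsilon^*b+\bar f(Zb+\Xi b+\Upsilon\phi)\big\rangle .
$$

They are therefore equal. Exponential vectors span a core for the self-adjoint operator $Z_t$, so (14) follows.

Next we claim that $\chi_t=Z_t\psi_t$ is defined and that

$$
d\psi=K\psi\,dt+L\psi\,dW,\qquad
d\chi=(K\chi+\Upsilon^*L\psi)\,dt+(L\chi+B\psi)\,dW. \tag{15}
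$$

The first equation is (12) with $f=0$. Let $\psi^k$ be its Picard iterates, starting from the constant $\psi_0$. The operators $K_t$ and $L_t$ commute with $Z_t$. So (14) shows inductively that $\chi^k=Z\psi^k$ is defined and satisfies

$$
d\chi^{k+1}=(K\chi^k+\Upsilon^*L\psi^k)\,dt+(L\chi^k+\Xi L\psi^k+\Upsilon\psi^{k+1})\,dW.
$$

All coefficients are bounded. The usual Picard estimate therefore bounds the squared norms of successive differences of $(\psi^k_t,\chi^k_t)$ by $c^{k+1}/k!$, uniformly in $t$. The iterates converge and $Z_t$ is closed, which proves (15).

Truncating $Z_t$ in (11) now gives $EY_t^2=\|\chi_t\|^2<\infty$ and

$$
\langle Z_t^i\psi_t|XZ_t^j\psi_t\rangle=E\big[Y_t^{i+j}\operatorname{Tr}(X\hat\rho_t)\big],\qquad i,j\in\{0,1\}.
$$

Apply (13) and (15) to the pairs $(\psi,\psi)$ and $(\psi,\chi)$, with arbitrary $X\in M_{n^2}\otimes\mathcal Z_s$. Apply them also to $(\chi,\chi)$, with arbitrary $X\in\mathcal Z_s$. The three resulting identities say that

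$$
\hat\rho_t-\int_0^t\mathcal D\hat\rho\,ds,\qquad
Y_t\hat\rho_t-\int_0^t(Y\mathcal D\hat\rho+\mathcal J\hat\rho)\,ds,\qquad
Y_t^2-\int_0^t(2Ym+v)\,ds \tag{16}
$$

are martingales. The first is $p+M$, and the trace of the second is $N$. Integrating $Y\hat\rho$ and $Y^2$ by parts and comparing with (16) gives $d\langle M,N\rangle=(\mathcal J\hat\rho-m\hat\rho)\,dt$ and $d\langle N\rangle=v\,dt$. ∎

*Versions.* The integrands in (16) have measurable versions, for the following reason. The map $t\mapsto Z_t$ is continuous on a common core, hence in the strong resolvent sense. So $Y$ is continuous in probability and $\mathcal F_{t-}=\mathcal F_t$. By (11), the $L^1$ distance between $E(\hat\rho_t|\mathcal F_s)$ and $\hat\rho_s$ is at most $2\|\psi_t-\psi_s\|$. Thus $\hat\rho$ is left-continuous in $L^1$.

For brackets and stochastic integrals we pass, as usual, to the filtration $\mathcal F_{t+}$ and to the càdlàg regularizations of the martingales. This changes $\hat\rho_t$ for at most countably many $t$. We shall see in §3.3 that it changes nothing.

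### 3.2. A matrix lemma

For Hermitian matrices write $(\alpha,\beta)=\operatorname{Tr}(\alpha\beta)$ and $\|\alpha\|^2=(\alpha,\alpha)$. Every density matrix has $\|\theta\|\le1$, with equality exactly when it is pure.

**Lemma 2.** *Let $\theta$ be a density matrix of any size, and use the notation (6).*

1. *If $(\Xi,\Upsilon)\ne(0,0)$, then $2(\theta,\mathcal D\theta)+v\|G\|^2\ge0$.*
2. *If $\theta$ is pure, then $2(\theta,G)=-\Xi\|G\|^2$.*

*Proof.* 1. Put $\alpha=B\theta B^*$ and $\beta=\theta^{1/2}B^*B\theta^{1/2}$, so that $\|\alpha\|=\|\beta\|$. The quantity

$$
(\theta,\mathcal D\theta)=\operatorname{Tr}(\theta L\theta L^*)-\operatorname{Tr}(\theta^2L^*L)
$$

does not change when a scalar is added to $L$. Hence $\Xi^2(\theta,\mathcal D\theta)=(\theta,\alpha-\beta)$. By (7),

$$
\Xi^2\big(\|g\|^2+2v(\theta,\mathcal D\theta)\big)
=\|\alpha-v\theta\|^2+2v(\theta,\alpha-\beta)
=\|\beta-v\theta\|^2 .
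$$

So $\|g\|^2+2v(\theta,\mathcal D\theta)\ge0$ for $\Xi\ne0$, and by continuity also for $\Xi=0$. If $v>0$, divide by $v$. If $v=0$, then $\alpha=\beta=0$ and the hypothesis forces $\Xi\ne0$, so $(\theta,\mathcal D\theta)=0$.

2. We may assume $v>0$. By (7), $\theta+\Xi G$ is pure as well, so $\|\theta+\Xi G\|^2=\|\theta\|^2$. Expand and divide by $\Xi$. The case $\Xi=0$ follows by continuity. ∎

### 3.3. Purity forces the filtering equation

**Proposition 3.** *The conditional state satisfies (8), with $E\int_0^Tv\|G\|^2dt<\infty$. On the predictable set $\{G\ne0\}$,*

$$
d[N]=\Xi\,dN+v\,dt. \tag{17}
$$

Equation (17) means that the two sides agree after integrating the indicator of that set. It is a structure equation of the kind introduced by Émery [19].

*Proof.* Apply the Kunita–Watanabe decomposition to each real coordinate of $M$. By Lemma 1, the integrand $F$ satisfies $Fv=\hat g$. Hence

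$$
M=\int\hat G\,dN+R,\qquad \langle R,N\rangle=0,\qquad E\int_0^Tv\|\hat G\|^2dt<\infty .
$$

Integration by parts for the bounded process $\hat\rho=p+\int\mathcal D\hat\rho\,ds+M$ gives

$$
\begin{aligned}
1\ge E\|\hat\rho_t\|^2
&=\|p\|^2+2E\int_0^t(\hat\rho,\mathcal D\hat\rho)\,ds+E\|M_t\|^2\\
&=1+E\int_0^t\Big(2(\hat\rho,\mathcal D\hat\rho)+v\|\hat G\|^2\Big)ds+E\|R_t\|^2 .
\end{aligned}
$$

Under either (A) or (B), the integrand is nonnegative almost everywhere, by the first part of Lemma 2. Therefore

$$
R=0,\qquad \|\hat\rho_t\|=1,\qquad 2(\hat\rho,\mathcal D\hat\rho)=-v\|\hat G\|^2\ \text{ a.e.} \tag{18}
$$

The first identity says that $\hat\rho_t=p+\int_0^t\mathcal D\hat\rho\,ds+\int_0^t\hat G\,dN$. This process starts at $p$ and is continuous in $L^2$. So at every time it agrees a.s. with the original, left-continuous conditional state. Taking the partial trace gives (8) and the stated bound.

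Now differentiate $\|\hat\rho_t\|^2=1$, using (18) and the second part of Lemma 2:

$$
0=2(\hat\rho,\mathcal D\hat\rho)\,dt+2(\hat\rho_-,\hat G)\,dN+\|\hat G\|^2d[N]
=\|\hat G\|^2\big(d[N]-\Xi\,dN-v\,dt\big).
$$

Integrate $\|\hat G\|^{-2}$ over the set $\{G\neq0,\ \|\hat G\|>\varepsilon\}$ and let $\varepsilon\downarrow0$. Since $G\ne0$ implies $\hat G\ne0$, this gives (17). ∎

### 3.4. Verification

Take jumps and continuous martingale parts in (17). On $\{G\ne0\}$ we obtain

$$
(\Delta N)^2=\Xi\,\Delta N,\qquad \Xi\,dN^c=0 .
$$

So every jump of $\rho$ equals $\Xi G$, and its continuous martingale part is carried by $\{\Xi=0\}$. These are the two cases in the definition (9) of $Q$. Itô's formula therefore reads

$$
dV(t,\rho_t)=\big(\partial_tV+V'[\mathcal D\rho]\big)dt+V'[G]\,dN+Q\,d[N]. \tag{19}
$$

We check that the formula applies and that $\int_0^T|Q|v\,dt<\infty$ a.s.

* In case (A) it applies directly. Taylor's theorem on the convex set $\mathcal S$ gives $|Q|\le c\|G\|^2$, and Proposition 3 gives the integrability.
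* In case (B), the process $v\|G\|/|\Xi|\le\|g\|/|\Xi|$ is a.s. integrable in time, because $g$ is bounded. Since $[N]$ has compensator $\int v\,dt$, it follows by stopping that $\int\|G\|\,|\Xi|^{-1}d[N]<\infty$ a.s. By (17),
$$\int G\,dN=\int G\,\Xi^{-1}\big(d[N]-v\,dt\big).$$
So $\rho$ has finite variation and the $C^1$ formula applies. The bound $|Q|\le c\|G\|/|\Xi|$ gives the integrability.

Let $\tau_k$ be the first time at which $\int_0^t|Q|v\,ds$ reaches $k$, or $T$ if there is no such time. Almost surely $\tau_k=T$ for large $k$.

The $dN$ integral in (19) is a square-integrable martingale. Up to $\tau_k$, we may replace $d[N]$ by $v\,dt$ under the expectation. Hence, by (10),

$$
\begin{aligned}
EV(\tau_k,\rho_{\tau_k})-V(0,\rho_0)
&=E\int_0^{\tau_k}\big(\partial_tV+\mathscr L(\mu_t)V\big)(t,\rho_t)\,dt\\
&\ge-E\int_0^{\tau_k}\operatorname{Tr}\big(\rho_tC(t,\mu_t)\big)\,dt .
\end{aligned}
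$$

Equality holds when $\mu=\mu^*$. Let $k\to\infty$, using bounded convergence for $V$ and monotone convergence for the running cost. The terminal condition and (5) give $J(\mu)\ge V(0,\rho_0)$, with equality for $\mu=\mu^*$. This proves the theorem. ∎

## 4. Remarks

**Where the saving comes from.** For a fixed field quadrature, the linear route to the filter is itself short, because the output noise can be taken to be $W$. Much of the length of [1] comes from adaptive measurement and photon counting, where a reference model has to be built for each strategy and each type of observation. Here the only quantum computation is Itô's isometry for the pair $(\psi_t,Z_t\psi_t)$. The distinction between the two types of observation appears only in the last application of Itô's formula.

The results of [1] on uniqueness of solutions and on the innovations problem (Propositions 4.4 and 4.5) are separate statements. We neither use nor reprove them.

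**The remainder $R$ need not vanish if the detector is switched off.** Take $n=2$, $T=2$, $\rho_0=I/2$, $\Xi=0$, $H=0$, $S=I$, and

$$
L_t=1_{\{t<1\}}\operatorname{diag}(1,-1),\qquad
\Upsilon_t=(t-1)^+\big(2+\operatorname{sgn}(A_1+A_1^*)\big).
$$

Then $Z_t$ is multiplication by $\int_0^t\Upsilon\,dW$. For $t>1$ its quadratic variation reveals the sign of $W_1$, so $\Upsilon_t\in\mathcal Z_t$ and this is a strategy.

Equation (8) would give $\rho_t\equiv I/2$. But after the interaction, $W_1$ has mean $2$ or $-2$ according to the basis state of the system, so $\rho_t\ne I/2$ for $t>1$. Thus the condition $(\Xi,\Upsilon)\ne(0,0)$ cannot be dropped from Proposition 3.

## References

1. L. Bouten and R. van Handel, *On the separation principle of quantum control*, arXiv:math-ph/0511021. Published as *On the separation principle in quantum control*, in *Quantum Stochastics and Information*, World Scientific, 2008, 206–238.
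2. W. M. Wonham, *On the separation theorem of stochastic control*, SIAM J. Control 6 (1968), 312–326.
3. A. Segall, *Optimal control of noisy finite-state Markov processes*, IEEE Trans. Automat. Control 22 (1977), 179–186.
4. V. P. Belavkin, *Quantum stochastic calculus and quantum nonlinear filtering*, J. Multivariate Anal. 42 (1992), 171–201.
5. L. Bouten, M. Guţă and H. Maassen, *Stochastic Schrödinger equations*, J. Phys. A 37 (2004), 3189–3209.
6. L. Bouten, R. van Handel and M. R. James, *An introduction to quantum filtering*, SIAM J. Control Optim. 46 (2007), 2199–2241.
7. M. Fujisaki, G. Kallianpur and H. Kunita, *Stochastic differential equations for the non linear filtering problem*, Osaka J. Math. 9 (1972), 19–40.
8. L. Bouten, R. van Handel and M. R. James, *A discrete invitation to quantum filtering and feedback control*, arXiv:math/0606118.
9. J. E. Gough, *Non-Markovian quantum feedback networks II: Controlled flows*, arXiv:1701.06355.
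10. S. Chalal, N. H. Amini, H. Amini and M. Laurière, *Dynamic programming principle and stabilization for mean-field quantum filtering systems*, arXiv:2602.12472.
11. V. N. Kolokoltsov, *Quantum filtering and propagation of chaos for open quantum systems, with applications to quantum feedback control and quantum mean-field games*, arXiv:2607.08507.
12. W. Liang, J. Zhang, G. Guo and D. Dong, *Measurement-based feedback of open quantum systems: A control-theoretic review and tutorial*, arXiv:2609.06111.
13. M. A. Nielsen, *Characterizing mixing and measurement in quantum mechanics*, Phys. Rev. A 63 (2001), 022114.
14. H. Maassen and B. Kümmerer, *Purification of quantum trajectories*, arXiv:quant-ph/0505084.
15. A. Barchielli and A. M. Paganoni, *Stochastic differential equations for trace-class operators and quantum continual measurements*, arXiv:math/0012226.
16. P. E. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
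17. R. L. Hudson and K. R. Parthasarathy, *Quantum Itô's formula and stochastic evolutions*, Comm. Math. Phys. 93 (1984), 301–323.
18. S. Attal and P.-A. Meyer, *Interprétation probabiliste et extension des intégrales stochastiques non commutatives*, Séminaire de Probabilités XXVII, Lecture Notes in Math. 1557, Springer, 1993, 312–327.
19. M. Émery, *On the Azéma martingales*, Séminaire de Probabilités XXIII, Lecture Notes in Math. 1372, Springer, 1989, 66–87.
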